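# Order and rotation: a short proof of unique ergodicity for Heisenberg diffusions with continuous drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Mannucci, Marchi and Tchou that the Heisenberg diffusion with a continuous confining drift has exactly one invariant probability measure. Existence comes from Itô's formula for the square of the vertical coordinate. For uniqueness, we spin the horizontal path $n$ times about the origin. This preserves its endpoint and the null sets of its law, and sends the vertical endpoint to $+\infty$. Since the dynamics preserves the vertical order, ergodic averages must be constant. The proof uses no hypoellipticity theorem, support theorem or strong Feller property.

## 1. The theorem

Let $W$ be a planar Brownian motion, and consider

$$
dX_t=b(X_t)\,dt+\sqrt2\,\sigma(X_t)\,dW_t,\qquad
\sigma(x)=\begin{pmatrix}1&0\\0&1\\2x_2&-2x_1\end{pmatrix}. \tag{1}
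$$

The drift $b(x)=(b_1(x_1),b_2(x_2),b_3(x_3))$ is continuous. For some $\alpha\ge0$ and $R,C_1,C_2,C_3>0$, it satisfies

$$
v\,b_i(v)\le -C_i|v|^\alpha\qquad\text{for }|v|\ge R,\quad i=1,2,3. \tag{H}
$$

A probability measure $m$ on $\mathbb R^3$ is *invariant* if some weak solution of (1) has law $m$ at all times. Section 2 shows that this agrees with the usual semigroup definition.

Put $B_i(v)=\int_0^v b_i$. If $\alpha>0$, or if $\alpha=0$ and $C_1,C_2>3$, then (H) lets us define a probability measure on the plane with finite second moment:

$$
\mu(dx_1dx_2)=\text{const}\cdot e^{B_1(x_1)+B_2(x_2)}\,dx_1dx_2,\qquad
\kappa=\int(x_1^2+x_2^2)\,d\mu<\infty .
$$

> **Theorem.** Let $b$ be continuous and satisfy (H). Suppose that $\alpha>0$, or that $\alpha=0$, $C_1,C_2>3$ and $C_3>4\kappa$. Then (1) has exactly one invariant probability measure.

This contains the main theorem of Mannucci, Marchi and Tchou [MMT, Theorem 2.1], which for $\alpha=0$ asks that the $C_i$ be sufficiently large. Their proof requires $C_1,C_2>15$ and $C_3>10R^2+R^3(K_1+K_2)/3+1$, where $K_i=\max_{[-R,R]}|b_i|$. Under those conditions, integration by parts gives

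$$
4\kappa=\sum_{i=1,2}\int\Big(5x_i^2+\tfrac13x_i^3b_i(x_i)\Big)d\mu\le 10R^2+\tfrac13R^3(K_1+K_2)<C_3,
$$

because the $i$-th integrand is negative for $|x_i|\ge R$.

### Previous proofs

The existence proof in [MMT] is analytic and follows ideas of Lions and Musiela. It constructs a Lyapunov function and improves it by a lemma of Lions. It then makes the operator elliptic, solves reflected problems on bounded domains, and takes two limits. Uniqueness is quoted from Ichihara–Kunita [IK] and Arnold–Kliemann [AK], whose theory concerns hypoelliptic diffusions with smooth coefficients.

The shortest earlier route I know is the standard probabilistic one, which needs smooth $b$. A Lyapunov function and the Krylov–Bogoliubov argument give existence. Hörmander's theorem gives the strong Feller property, controllability and the Stroock–Varadhan support theorem give irreducibility, and the Doob–Khasminskii theorem then gives uniqueness. See [Za, BG] for related results on the Heisenberg group. General criteria such as [At] reduce uniqueness to measure-theoretic irreducibility, which must still be proved for the degenerate process.

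### What is new

The main contribution is the uniqueness argument of Section 4. It replaces both hypoellipticity and the support theorem by one explicit rotation, and it applies directly to continuous drifts. The existence argument uses only the function $x_3^2$ and yields the threshold $4\kappa$, which cannot be lowered.

Several ingredients are classical. The removal of the drift in Lemma 1 is Zvonkin's idea [Zv]. Section 3 uses the Krylov–Bogoliubov argument with vague limits, as in the work of Foguel and Beneš (see [Be]). That loops create area is the familiar reason why the Heisenberg system is controllable.

Order preservation is also a well-known tool for uniqueness; see Butkovsky–Scheutzow [BS] and its references. Their swap condition fails for the order used here, in which only points on the same vertical line are comparable.

Sections 2–4 contain the whole proof. The appendix adds three complements that the proof does not use.

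## 2. The process preserves the vertical order

Identify the plane with $\mathbb C$. Write $x=(y,z)$ with $y=x_1+ix_2$, and correspondingly $X=(Y,Z)$. With $\beta(y)=b_1(x_1)+ib_2(x_2)$, equation (1) becomes

$$
dY=\beta(Y)\,dt+\sqrt2\,dW,\qquad dZ=b_3(Z)\,dt-2\sqrt2\,\operatorname{Im}(\bar Y\,dW).
$$

Besides Itô calculus, we use four textbook facts.

* **(F1) Basic SDE theory** [IW, Ch. IV; SV, Chs. 10–11]. The coefficients are continuous and $x\cdot b+|\sigma|^2\le C(1+|x|^2)$, so weak solutions exist and do not explode. If $x_n\to x$, solutions started at $x_n$ are tight, and each limit is a solution started at $x$. Pathwise uniqueness implies that the solution is strong, unique in law and Markov.
* **(F2) Girsanov's theorem** [LS, Ch. 7]. If $a$ is continuous, a nonexploding solution of $dV=a(t,V)\,dt+\sqrt2\,dW$, $V_0=y$, has a law on $[0,T]$ equivalent to that of $y+\sqrt2\,W$.
* **(F3) Speed measure** [Ka, Ch. 23]. If $e^{B_i}$ is integrable, then $e^{B_i(v)}dv$ is invariant for the scalar diffusion $dV=b_i(V)\,dt+\sqrt2\,dW_i$. Hence $\mu$ is invariant for $Y$.
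* **(F4) Mean ergodic theorem.** If $P$ is a linear contraction of a Hilbert space, then $\frac1N\sum_{k<N}P^kf$ converges to a fixed point of $P$.

By (F2), the law of $Y_t$ is equivalent to Lebesgue measure for $t>0$, and almost surely $Y$ has no zero at positive times. So at all positive times every solution lies in

$$
E=(\mathbb C\setminus\{0\})\times\mathbb R .
$$

In particular, every invariant measure is carried by $E$.

**Lemma 1.** *Let $(Y,Z)$ and $(Y',Z')$ be solutions driven by the same $W$, started at $(y,z)$ and $(y,z')$, where $y\ne0$ and $z\le z'$. Then almost surely $Y=Y'$ and $Z\le Z'$ at all times.*

*Proof.* For locally Lipschitz $b$ this is Gronwall's lemma. For continuous $b$ we first remove the drift.

For $i=1,2$, let $S_i(v)=\int_0^ve^{-B_i}$. Then $dS_i(X_i)=\sqrt2\,S_i'(X_i)\,dW_i$. The coefficient $S_i'\circ S_i^{-1}$ is $C^1$, so $Y=Y'$.

Next put $\rho=|Y|^2>0$ and

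$$
\Phi(\rho,z)=\int_0^z e^{-B_3(v)/(4\rho)}\,dv,\qquad\text{so that}\qquad 4\rho\,\Phi_{zz}+b_3\Phi_z=0 .
$$

We have $d\langle Z\rangle=d\langle\rho\rangle=8\rho\,dt$ and $\langle\rho,Z\rangle=0$. Itô's formula therefore gives

$$
d\Phi(\rho,Z)=\Phi_\rho\,d\rho+4\rho\,\Phi_{\rho\rho}\,dt-2\sqrt2\,\Phi_z\operatorname{Im}(\bar Y\,dW),
$$

and likewise for $Z'$. The functions $\Phi_\rho,\Phi_{\rho\rho},\Phi_z$ are $C^1$, and $\Phi_z>0$.

Let $\Delta=\Phi(\rho,Z)-\Phi(\rho,Z')$. Until one of the solutions leaves a given compact subset of $E$, the drift and diffusion coefficients of $\Delta$ are bounded by $C|Z-Z'|\le C'|\Delta|$. Apply Gronwall's lemma to $\mathbb E\Delta^2$, starting from the first zero of $\Delta$ and stopping at that exit time. It shows that $\Delta$ stays at zero. Exhausting $E$ by compact sets, we see that $Z$ and $Z'$ coincide once they meet, so they cannot cross. ∎

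Taking $z=z'$ gives pathwise uniqueness on $E$. By (F1), equation (1) defines a Markov semigroup $P_t$ on $E$ that preserves bounded continuous functions. By Lemma 1, it also preserves bounded Borel functions that are nondecreasing in $z$.

The invariant measures of (1) are thus exactly the probability measures on $E$ with $mP_t=m$ for all $t$. In particular, they do not depend on any choice of solutions started on the axis $y=0$.

## 3. Existence

Start with $Y_0\sim\mu$ and $Z_0=0$, and let

$$
\nu_T=\frac1T\int_0^T\operatorname{Law}(X_t)\,dt .
$$

By (F3), the $y$-marginal of $\nu_T$ is $\mu$. The function $g(z)=-zb_3(z)$ is bounded below, and

$$
d(Z^2)=\big(8|Y|^2-2g(Z)\big)\,dt+d(\text{local martingale}).
$$

Since $Z^2\ge0$, localization and Fatou's lemma give $\nu_T(g)\le4\kappa$.

By hypothesis we can choose $\gamma$ with $4\kappa<\gamma<\liminf_{|z|\to\infty}g(z)$. Then $g\ge\gamma-C\mathbf 1_{[-r,r]}$ for some $C,r>0$, and hence

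$$
\nu_T(|z|\le r)\ge\delta:=(\gamma-4\kappa)/C>0 .
$$

Choose a compact annulus $Q\subset\mathbb C\setminus\{0\}$ with $\mu(Q)\ge1-\delta/2$. Every $\nu_T$ gives mass at least $\delta/2$ to the compact set $Q\times[-r,r]$. Along some sequence $T\to\infty$, the measures $\nu_T$ therefore converge vaguely on $E$ to a finite nonzero measure $\nu$.

For $0\le f\in C_c(E)$, the function $P_tf$ is continuous and nonnegative, and $|\nu_T(P_tf)-\nu_T(f)|\le2t\|f\|_\infty/T$. So, along that sequence,

$$
\nu(P_tf)\le\liminf\nu_T(P_tf)=\nu(f).
$$

Thus $\nu P_t\le\nu$. Both measures have the same total mass, so they are equal. Hence $m=\nu/\nu(E)$ is invariant. ∎

## 4. Uniqueness

**Lemma 2 (spinning).** *Let $(Y,Z)$ be the solution started at $(y,z)\in E$. There are random variables $Z_1^n$ such that $Z_1^n\to+\infty$ almost surely and, for each $n$, the pairs $(Y_1,Z_1^n)$ and $(Y_1,Z_1)$ have equivalent laws.*

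*Proof.* Work on $[0,1]$. Put

$$
A_t=-2\int_0^t\operatorname{Im}(\bar Y\,dY),\qquad c(y)=2\operatorname{Im}\big(\bar y\beta(y)\big).
$$

Eliminating $W$ from the equation for $Z$ gives

$$
Z_t=z+A_t+\int_0^t\big(b_3(Z_s)+c(Y_s)\big)\,ds. \tag{2}
$$

The solution is strong and $W$ can be read off from $Y$, so $Z=\Psi(Y)$ for a Borel map $\Psi$ between path spaces. Define

$$
Y^n_t=e^{-2\pi int}\,Y_t,\qquad Z^n=\Psi(Y^n).
$$

Then $Y^n_0=y$, $Y^n_1=Y_1$ and $|Y^n|=|Y|$.

The process $Y^n$ solves an equation of the form in (F2), driven by the Brownian motion $\int e^{-2\pi int}dW_t$. So $Y^n$ and $Y$ have equivalent laws, and hence so do $(Y^n,Z^n)$ and $(Y,Z)$. This proves the claim about laws.

It also shows that $(Y^n,Z^n)$ satisfies (2), with $A$ computed from $Y^n$. Indeed, the Itô integral is a limit in probability of Riemann sums, and such limits are unchanged under an equivalent law. By the product rule,

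$$
-2\int_0^t\operatorname{Im}(\overline{Y^n}\,dY^n)=A_t+4\pi n\int_0^t|Y_s|^2\,ds .
$$

Therefore $U=Z^n-A$ is $C^1$ and satisfies

$$
U_0=z,\qquad \dot U=b_3(U+A)+c(Y^n)+4\pi n|Y|^2 .
$$

Fix a sample point and a level $\ell>z$. By (H), $b_3$ is bounded below on $(-\infty,\ell+\max A]$. The term $c(Y^n)$ is bounded uniformly in $n$, because $|Y^n|=|Y|$. Finally, $\min|Y|>0$. So for all large $n$,

$$
\dot U>\ell-z\quad\text{whenever }U\le\ell .
$$

Then $U$ reaches $\ell$ before time $1$ and cannot fall below it again. Thus $Z_1^n\ge\ell+A_1$ for all large $n$, and $\ell$ was arbitrary. ∎

*Proof of uniqueness.* Let $m,m'$ be invariant, and put $\lambda=(m+m')/2$ and $P=P_1$. Let $f$ be bounded, Borel and nondecreasing in $z$.

Since $P$ is a contraction of $L^2(\lambda)$, the averages $\frac1N\sum_{k<N}P^kf$ converge in $L^2(\lambda)$ by (F4). Choose a subsequence that converges $\lambda$-a.e., and define $u$ at *every* point of $E$ as the upper limit of this subsequence. Then $u$ is bounded and nondecreasing in $z$, and

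$$
Pu=u\quad\lambda\text{-a.e.},\qquad m(u)=m(f),\qquad m'(u)=m'(f).
$$

By invariance of $\lambda$,

$$
\int\mathbb E_x\big(u(X_1)-u(x)\big)^2\,\lambda(dx)=2\lambda(u^2)-2\lambda(u\,Pu)=0 .
$$

So for $\lambda$-a.e. $x$ we have $u(Y_1,Z_1)=u(x)$, $\mathbb P_x$-almost surely.

Fix such an $x$. By Lemma 2, $u(Y_1,Z_1^n)=u(x)$ almost surely for every $n$. Letting $n\to\infty$ gives $u(Y_1,+\infty)=u(x)$, where the limit at $+\infty$ exists by monotonicity. The law of $Y_1$ is equivalent to Lebesgue measure, so

$$
u(y',+\infty)=u(x)\qquad\text{for Lebesgue-a.e. }y'\in\mathbb C .
$$

The left side does not involve $x$. Hence $u$ is $\lambda$-a.e. constant, and $m(f)=m'(f)$.

This applies to $f=\mathbf 1_{\Gamma\times(a,\infty)}$ for every Borel set $\Gamma\subset\mathbb C\setminus\{0\}$ and every $a\in\mathbb R$. These sets determine a probability measure on $E$, so $m=m'$. The theorem is proved. ∎

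## Appendix. Three complements

In [MMT] the invariant measure is also regarded as a density solving $L^*m=0$, where $L=\operatorname{tr}(\sigma\sigma^TD^2)+b\cdot D$. Parts A and B justify this description for continuous $b$. Part C concerns the threshold.

### A. The measure $m$ is the only probability solution of $L^*m=0$

Itô's formula shows that $m$ is a solution. For the converse we use the superposition principle [BRS, Theorem 1.1]. In our setting it says that a probability solution $m'$ of $L^*m'=0$ is the law, at all times in any given $[0,T]$, of a weak solution of (1), provided that

$$
\frac{|\sigma|^2+|x\cdot b|}{1+|x|^2}\in L^1(m').
$$

To check this condition, let $w=\log(1+|x|^2)$. Then $Lw=2x\cdot b/(1+|x|^2)+O(1)$ is bounded above. Take smooth concave functions $\zeta_N$, constant near $+\infty$, with $0\le\zeta_N'\uparrow1$. We have

$$
0=\int L(\zeta_N\circ w)\,dm'\le\int\zeta_N'(w)\,Lw\,dm' .
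$$

Monotone convergence gives $Lw\in L^1(m')$, and the condition follows. So $m'$ is invariant, and $m'=m$.

### B. The measure $m$ has a density in $L^2_{\rm loc}$

Write $L=\sum_{j=1,2}(V_j^2+b_jV_j)+q\,\partial_z$, where

$$
V_1=\partial_1+2x_2\partial_z,\qquad V_2=\partial_2-2x_1\partial_z,\qquad q=b_3+c .
$$

Let $0\le\chi\in C_c^\infty(\mathbb R^3)$ have support so small that $|q-q_0|\le1$ on it, for some real constant $q_0$. Put

$$
\eta=\chi m,\qquad p=(q-q_0)\eta,\qquad F_j=(\chi b_j+2V_j\chi)m,\qquad G=-(L\chi)m .
$$

Then $|p|\le\eta$, and $L^*m=0$ gives

$$
\sum_jV_j^2\eta-q_0\partial_z\eta=\partial_zp+\sum_jV_jF_j+G. \tag{3}
$$

Take the Fourier transform in $z$, with dual variable $\xi$. By Section 3, the $y$-marginal of $m$ is at most a multiple of $\mu$. So $\hat\eta,\hat p,\hat F_j,\hat G$ are bounded functions with compact support in $y$. For fixed $\xi$, equation (3) gives $\Delta_y\hat\eta\in H^{-1}(\mathbb R^2)$, so $\hat\eta\in H^1(\mathbb R^2)$.

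The $V_j$ become skew-symmetric operators $D_j$ with $[D_1,D_2]=-4i\xi$. This yields the classical magnetic inequality, with norms in $L^2(dy)$:

$$
4|\xi|\,\|\hat\eta\|^2\le2\|D_1\hat\eta\|\,\|D_2\hat\eta\|\le\|D\hat\eta\|^2 .
$$

Pairing the transform of (3) with $\hat\eta$ and taking real parts gives

$$
\|D\hat\eta\|^2\le|\xi|\,\|\hat p\|\,\|\hat\eta\|+\|\hat F\|\,\|D\hat\eta\|+\|\hat G\|\,\|\hat\eta\| .
$$

Together these imply $\|\hat\eta\|\le\frac14\|\hat p\|+\frac12|\xi|^{-1/2}\|\hat F\|+\frac14|\xi|^{-1}\|\hat G\|$. Hence

$$
\|\hat\eta\|^2\le\tfrac12\|\hat p\|^2+|\xi|^{-1}\big(\|\hat F\|^2+\|\hat G\|^2\big)\qquad\text{for }|\xi|\ge1. \tag{4}
$$

For $0<\varepsilon\le1$, let $N_\varepsilon(\omega)=\int e^{-\varepsilon|\xi|}\|\hat\omega\|^2\,d\xi$. Up to a constant, this is the squared $L^2(\mathbb R^3)$ norm of the convolution of $\omega$ in $z$ with a Poisson kernel. That kernel is positive, so $|\omega|\le\omega'$ implies $N_\varepsilon(\omega)\le N_\varepsilon(\omega')$. In particular, $N_\varepsilon(p)\le N_\varepsilon(\eta)<\infty$.

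Integrate (4) against $e^{-\varepsilon|\xi|}$, absorb the term in $p$, and use

$$
|\xi|^{-1}e^{-\varepsilon|\xi|}\le e^{-|\xi|}+\int_\varepsilon^1e^{-t|\xi|}\,dt\qquad(|\xi|\ge1).
$$

The frequencies $|\xi|<1$ contribute a bounded amount. A finite partition of unity then gives, for each compact $K$, a compact $K'$ with

$$
N_\varepsilon(m|_K)\le C+C\int_\varepsilon^1N_t(m|_{K'})\,dt .
$$

Boundedness of the transforms gives $N_\varepsilon(m|_K)=O(1/\varepsilon)$ for every compact $K$. One application of the inequality improves this to $O(\log(2/\varepsilon))$, and a second to $O(1)$. Letting $\varepsilon\to0$ shows that $m|_K\in L^2$.

### C. The threshold $4\kappa$ cannot be lowered

Keep $b_1,b_2$, and take $b_3(z)=-4\kappa z/(1+z^2)$. For any $C_3<4\kappa$, this satisfies (H) with $\alpha=0$ and $R$ large. Suppose there were an invariant probability measure $m$. Its $y$-marginal would be $\mu$, since the transition laws of $Y$ are all equivalent and so $Y$ has only one invariant probability measure.

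Let $\varphi_N'(z)=z\psi(z/N)$, where $\psi\in C_c^\infty(\mathbb R)$ equals $1$ near $0$. Itô's formula gives

$$
\int\Big(4|y|^2\varphi_N''(z)+zb_3(z)\psi(z/N)\Big)\,dm=0 .
$$

The functions $\varphi_N''$ are uniformly bounded and tend to $1$. Dominated convergence yields $\int z^2/(1+z^2)\,dm=1$, which is impossible.
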